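\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.1cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\spec}{Spec}
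\DeclareMathOperator{\fd}{fdim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}

\title{Murthy's splitting theorem for projective schemes over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{sloppypar}

\begin{small}\textit{Keywords:} vector bundle, top Chern class, zero-cycle, complete intersection\end{small}

\begin{small}\textit{MSC classes:} 14F06, 14C25, 14M10, 11G35\end{small}

\paragraph{Abstract} Let $X$ be a connected regular scheme of dimension $n\geq 3$, flat and projective over $\Z$. When does a vector bundle $E$ of rank $n$ on $X$ contain a line subbundle? We prove that it does if and only if $c_n(E\otimes L)=0$ in $\CH_0(X)$ for some line bundle $L$. More generally, every zero-dimensional local complete intersection of class $c_n(E)$ is the zero scheme of a section of a twist of $E$. This is a projective and arithmetic counterpart of Murthy's theorem on affine varieties. For the trivial bundle and the empty subscheme it is Noether normalization over $\Z$, due to Gabber, Liu and Lorenzini and to Chinburg, Moret-Bailly, Pappas and Taylor. We deduce a criterion for a zero-dimensional subscheme of $X$ to be a complete intersection, and an extension to all the spaces $\PP^d_\Z$ of Hanna's theorem on subbundles over $\PP^1_\Z$.

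\section{Introduction}

\subsection{Background and motivation}

By a theorem of Serre, a vector bundle on an affine noetherian scheme has a nowhere vanishing section as soon as its rank exceeds the dimension. When rank and dimension are equal, the top Chern class is an obstruction. In 1994, Murthy \cite{Mur} proved that it is the only one on a smooth affine variety over an algebraically closed field. Top rank modules over finitely generated rings were studied by Mohan Kumar, Murthy and Roy \cite{MMR}, and the Euler class groups proposed by Nori were developed by Bhatwadekar and Sridharan \cite{BS}. All these results concern affine schemes.

On a projective variety over a field, one has to twist a bundle to obtain sections, and the top Chern class of a high twist has positive degree. Over $\Z$ this argument disappears: if $X$ is flat and projective over $\Z$, then $\CH_0(X)$ is a torsion group, and a sufficiently divisible twist does not change the top Chern class at all. Two known results suggest that such schemes behave like affine ones.

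The first is due to Hanna (1978, \cite{Han}): every vector bundle of rank at least $2$ on $\PP^1_\Z$ has a line subbundle. Here and below, the quotient by a subbundle is required to be locally free. Hanna works on the projective line over a Euclidean ring.

The second is Noether normalization over $\Z$. A projective $\Z$-scheme with fibres of dimension $d$ has a finite morphism to $\PP^d_\Z$; that is, some ample twist of the trivial bundle of rank $d+1$ has a nowhere vanishing section. After work of Green \cite{Gre} and of Chinburg, Pappas and Taylor \cite{CPT} for $d=1$, this was proved by Gabber, Liu and Lorenzini \cite{GLL} and by Chinburg, Moret-Bailly, Pappas and Taylor \cite{CMPT}. Another proof was given by Bruce and Erman \cite{BE}. One chooses $d$ forms cutting out a curve which is finite over $\Z$, and then a last form which is a unit on that curve. This procedure treats the coordinates separately, so it needs a bundle which is already split.

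This leaves the splitting problem itself: \emph{is the top Chern class the only obstruction for an arbitrary bundle of rank $\dim X$?} It is a diophantine problem, since it asks for an integral point at which a resultant equals $\pm1$. We have not seen it stated in print in this generality, and to our knowledge it was unsettled even for bundles of rank $3$ on $\PP^2_\Z$. We solve it for all regular $X$ of dimension at least $3$.

\subsection{Main results and ideas of the proof}

An \emph{arithmetic variety} will be a connected regular scheme $X$, flat and projective over $\Z$, with a very ample line bundle $\oo(1)$. A \emph{cluster} in $X$ is a closed subscheme with finite support, possibly empty, which is a local complete intersection.

\begin{theo}\label{main}
Let $X$ be an arithmetic variety of dimension $n\geq3$, let $E$ be a vector bundle of rank $n$ on $X$, and let $Z$ be a cluster. The following are equivalent:
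\begin{enumerate}[label=(\roman*)]
\item $[Z]=c_n(E)$ in $\CH_0(X)$;
\item for every $M\geq1$, there are a positive multiple $m$ of $M$ and a section of $E(m)$ whose zero scheme is $Z$.
\end{enumerate}
\end{theo}

\begin{cor}\label{maincor}
Let $X$ be an arithmetic variety of dimension $n\geq 3$.
\begin{enumerate}
\item A vector bundle $E$ of rank $n$ has a line subbundle if and only if $c_n(E\otimes L)=0$ for some line bundle $L$.
\item A cluster is the scheme-theoretic intersection of $n$ hypersurface sections of $X$ if and only if its class is a multiple of $c_1(\oo(1))^n$.
\item If $\CH_0(X)=0$, for instance if $X=\PP^{n-1}_\Z$, then every vector bundle of rank at least $n$ has a line subbundle, and every cluster is a complete intersection.
\end{enumerate}
\end{cor}

Our strategy is to start with any section having finitely many zeros, and to move these zeros along horizontal curves, raising the twist at each step. The proof gives no useful bound on the final twist.

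Along a horizontal curve $\Gamma$, we attach to a section a pair $(x,\beta)$. The first entry defines its zeros on $\Gamma$. The second records their orientation, that is, the determinant of the derivative normal to $\Gamma$. We show that every elementary operation on this pair can be carried out by a global section of a higher twist, without creating zeros elsewhere. On suitable curves, which we call \emph{admissible}, Vaserstein's theorem on $\SL_2$ makes these operations transitive. The orientation is then no obstruction, and the zeros move freely in their linear equivalence class.

This proves Theorem~\ref{main} with $\CH_0(X)$ replaced by a group $G(X)$ of clusters modulo moves on admissible curves. It remains to compare the two groups. The difficulty is that rational equivalences take place on curves which need not be local complete intersections. Their normalizations embed in $X\times(\PP^1)^N$, so we have to bring relations back from that product to $X$. To do so, we apply the result on sections to a split bundle on $X\times\PP^1$, and we use the fact that a general curve in $X\times\PP^1$ embeds in $X$. This is where $n\geq3$ is needed.

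Section~\ref{secgen} contains the general position statements and the definition of admissible curves. In Section~\ref{secmove}, we introduce $G(X)$ and move the zeros of sections. In Section~\ref{secchow}, we identify $G(X)$ with $\CH_0(X)$, prove the two statements above, and give examples.

\paragraph{Notations} Throughout, $X$ is an arithmetic variety of dimension $n=d+1\geq3$, and $K$ is the number field $H^0(X_\Q,\oo)$. A \emph{form} is a section of some $\oo(m)$, and $V(s)$ is the zero scheme of a section $s$. If $T$ is of finite type over $\Z$, then $\fd T$ is the largest dimension of a fibre of $T\to\spec\Z$, with $\fd\emptyset=0$. Thus a closed subscheme $T\subseteq X$ is finite over $\Z$ exactly when $\fd T=0$. The group of roots of unity of a field $F$ is $\mu(F)$. For Chow groups and Chern classes over $\Z$, we refer to \cite[\S20.1]{Ful}.

\section{General position over the integers}\label{secgen}

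\subsection{A sieve for sections}

The lemma of this Subsection is a variant of the avoidance and sieve arguments of \cite{Poo}, \cite{GLL} and \cite{BE}. We prove it in the form that we need.

\begin{defi}
Let $\ff$ be a coherent subsheaf of a vector bundle $\GG$ on $X$. A \emph{test of rank $r$} consists of a quasi-finite morphism $\tau\colon T\to X$, a vector bundle $\vv$ of rank $r$ on $T$, and a map $\tau^*\GG\to\vv$ such that $\tau^*\ff\to\vv$ is onto. For $s\in H^0(\GG(m))$, we denote by $T(s)$ the zero locus of the induced section of $\vv(m)$.

A test with $r\geq\fd T+2$ may be declared \emph{strict}. Its \emph{mass} is $\sum_y|k(\tau y)|^{-r}$, where $y$ runs through the closed points of $T$.
\end{defi}

The number of $y$ with $|k(\tau y)|=p^j$ is $O(p^{j\fd T})$. Hence the points of characteristic $p$ contribute $O(p^{-2})$ to the mass, and the mass is finite.

\begin{lem}\label{sieve}
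Consider finitely many tests, and assume that the strict ones have total mass less than $1$. For all large $m$, every coset $\cA$ of $H^0(\ff(m))$ in $H^0(\GG(m))$ contains a subset of positive density whose elements $s$ satisfy
$$\fd T(s)\leq\max(\fd T-r,\,0)$$
for every test, and $T(s)=\emptyset$ for every strict test.
\end{lem}

\begin{proof}
After cutting each $T$ into locally closed pieces, we may assume that $T$ is affine, that a homogeneous coordinate $z$ is invertible on $T$, and that some $e_1,\ldots,e_r\in H^0(\ff(m_0))$ give a basis of $\vv(m_0)$. Put $m'=m-m_0$. In a fixed affine embedding of $T$, the coordinates of $s/z^{m'}$ in this basis are polynomials of degree $O(m)$.

Fix a test and a prime $p$, and choose $s$ uniformly in $\cA/pH^0(\ff(m))$. Its distribution does not change if we add $\sum g_je_j$, where the $g_j$ are independent uniform homogeneous polynomials of degree $m'$ over $\F_p$. We fix $s$ and choose the $g_j$ one at a time. Let $T_j\subseteq T_{\F_p}$ be the zero locus of the first $j$ coordinates. By B\'ezout's inequality it has $O(m^r)$ irreducible components, uniformly in $p$ and $\cA$.

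Call a closed point $y$ \emph{small} if $[k(\tau y):\F_p]\leq m'$. On a component of $T_j$ which is not a small point, the functions $g/z^{m'}$ form a space of dimension at least $m'$. Indeed, the filtration by degree of the algebra generated by the coordinates of $\tau$ increases strictly until it exhausts that algebra. So the next coordinate vanishes on such a component with probability at most $p^{-m'}$.

Outside an event of probability $O(m^rp^{-m'})$, this never happens. The dimension bound then holds over $\F_p$, and for a strict test $T_r$ consists of small points. At a small point $y$, the values of the $g_j/z^{m'}$ are uniform in $k(\tau y)$, so $y\in T_r$ with probability at most $|k(\tau y)|^{-r}$.

For large $m$, the probability $\varepsilon_p$ that some test fails over $\F_p$ is therefore less than $1$ for all $p$, and it is $O(p^{-2})$. Failure is a constructible condition on the affine space over $\Z$ whose integral points form $\cA$. By the Lang--Weil estimates, it has codimension at least $2$ on the generic fibre. Ekedahl's sieve \cite{Eke} says that the integral points avoiding such a set modulo every prime have density $\prod_p(1-\varepsilon_p)$, which is positive.
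\end{proof}

We mostly take $\ff=I_P\GG$ for a closed subscheme $P$, with tests $T\subseteq X\setminus P$. For large $m$, the lemma then extends \emph{any} given section of $\GG(m)_{|P}$ to a section in general position away from $P$.

We also use the finiteness of Picard groups, in the same way as \cite{GLL} and \cite{CMPT}.

\begin{lem}\label{units}
Let $B$ be a scheme finite over $\Z$. Then $\pic(B)$ is finite. If $L\in\pic(B)$ and $B'\subseteq B$ is a closed subscheme, then every trivialization of $L_{|B'}$ has a positive power which extends to a trivialization on $B$.
\end{lem}

\begin{proof}
The first assertion is the finiteness of the Picard group of an order, since nilpotents do not affect it. For the second, we may thus assume $L=\oo_B$. Let $B''$ be the union of the irreducible components of $B$ not contained in $B'$. The ring of $B'\cap B''$ is finite, so a power of the given unit equals $1$ on $B'\cap B''$. It glues with $1$ on $B''$, and the result lifts along the nilpotent immersion $B'\cup B''\subseteq B$.
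\end{proof}

\subsection{Admissible curves}

\begin{defi}\label{defadm}
An \emph{admissible curve} is a scheme $\spec A$, where $A$ is an order in a number field $F$ of degree at least $3$, such that $A$ is a local complete intersection and has a regular point of residue characteristic $\ell$ for each prime $\ell$ dividing $|\mu(F)|$.
\end{defi}

This definition does not refer to an embedding. An admissible curve in $X$ is locally defined by $d$ equations, and its effective Cartier divisors are clusters.

\begin{lem}\label{trans}
Let $\spec A$ be an admissible curve, and let $L,L'$ be invertible $A$-modules. Any two unimodular elements of $L\oplus L'$ are connected by a sequence of operations
$$(x,\beta)\mapsto(x+u(\beta),\beta),\qquad(x,\beta)\mapsto(x,\beta+u'(x)),$$
with $u\in\Hom(L',L)$ and $u'\in\Hom(L,L')$. If the two elements have nonzero entries, all the intermediate ones can be taken with nonzero entries.
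\end{lem}

\begin{proof}
We use the following theorem of Vaserstein \cite{Vas}, whose proof was completed by Liehl \cite{Lie}. Assume that $\oo_F$ has infinitely many units, and let $\mathfrak q$ be a nonzero ideal. Consider the group of matrices in $\SL_2(\oo_F)$ with off-diagonal entries in $\mathfrak q$ and diagonal entries in $1+\mathfrak q^2$. Its elementary matrices generate a normal subgroup, with quotient $SK_1(\oo_F,\mathfrak q^2)$. By \cite[Theorem~3.6]{BMS}, this quotient is trivial if each prime dividing $|\mu(F)|$ lies under a prime not dividing $\mathfrak q$.

The group $\SL(L\oplus L')$ is transitive on unimodular elements, since each of them has a complement isomorphic to $L\otimes L'$. We must show that the operations generate it. This is unaffected by tensoring with an invertible module. So we may take $L=A$, and $L'=\mathfrak a$ an ideal prime to the regular points of Definition~\ref{defadm}. The stabilizer of $(1,0)$ now consists of operations, and it is enough to bring every unimodular $(x,\beta)$ to $(1,0)$.

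Let $\mathfrak c$ be the conductor of $A$, and let $\mathfrak q=\mathfrak{ca}$, an ideal of $\oo_F$. Working over the finite ring $A/\mathfrak q^2$, we first achieve $x\in1+\mathfrak q^2$ and $\beta\in\mathfrak q^2\mathfrak a$. Then $x$ is prime to $\mathfrak a$, hence to $\beta$. So $(x,\beta)$ is the first row of a matrix of $\SL_2(\oo_F)$ congruent to $1$ modulo $\mathfrak q^2$. By the results above, this matrix is a product of elementary matrices with entries in $\mathfrak q$. These are allowed operations, because $\mathfrak q\subseteq\mathfrak a\subseteq\mathfrak a^{-1}$.

Finally, in a shortest sequence the two kinds of operations alternate. A pair with a zero entry is fixed by all operations of one kind, so it cannot be an intermediate term.
\end{proof}

We construct admissible curves by cutting with one hypersurface at a time.

\begin{defi}
For $j<d$, a closed subscheme $V\subseteq X$ is \emph{good of codimension $j$} if it is locally defined by $j$ equations, $\fd V=d-j$, the generic fibre $V_\Q$ is smooth and geometrically connected over $K$, and $V$ is regular at some closed point of residue characteristic $\ell$ for each prime $\ell$ dividing $|\mu(K)|$. It is \emph{good of codimension $d$} if it is an admissible curve.
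\end{defi}

The scheme $X$ is good. If $j<d$, there are infinitely many regular points as in the definition, since the regular locus is open.

\begin{lem}\label{bertini}
Let $V$ be good of codimension $j<d$. Let $P\subseteq X$ be a closed subscheme finite over $\Z$. Let $L$ be an ample line bundle such that $I_P\otimes L$ is globally generated, and of degree at least $3$ on the $K$-curve $V_\Q$ if $j=d-1$. Let $\cA$ be a coset of $H^0(I_P\otimes L)$ in $H^0(L)$ whose elements vanish at no point of $P_\Q$. Assume that, for each $\ell$ dividing $|\mu(K)|$, they are regular parameters at some regular closed point of $V$ of residue characteristic $\ell$.

Then, outside a set of density zero, every $f\in\cA$ with $\fd(V\cap V(f))\leq d-j-1$ cuts out on $V$ a good subscheme of codimension $j+1$.
\end{lem}

\begin{proof}
The set $\cA$ is a translate of a lattice in an affine space $\cA_K$ over $K$, which spans a base point free linear system on $X_\Q$. If $j<d-1$, we conclude by Bertini's theorem.

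Let $j=d-1$. The universal zero scheme in $\cA_K\times_K V_\Q$ is an affine bundle over $V_\Q\setminus P$, hence is geometrically integral. It is generically finite over $\cA_K$, of some degree $D\geq3$. Let $K'/K$ be generated by the finitely many roots of unity of degree at most $D$ over $K$. By Hilbert's irreducibility theorem, the fibre over $f$ is the spectrum of a field $F$ of degree $D$, linearly disjoint from $K'$, for all $f$ outside a thin set. Thin sets have density zero \cite[Chapter~3]{Ser}. For such $f$ we have $\mu(F)=\mu(K)$. The scheme $V\cap V(f)$ is a local complete intersection of pure dimension $1$, finite over $\Z$, so it is the spectrum of an order in $F$. It has the required regular points by assumption.
\end{proof}

\begin{cor}\label{curves}
Let $W$ be a cluster, and let $S$ be a finite set of closed points disjoint from $W$. There is an admissible curve $\Gamma=V(f_1,\ldots,f_d)$ which avoids $S$ and contains $W$ as a Cartier divisor. It can be chosen to meet a given closed subset of dimension at most $1$ in a finite set.
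\end{cor}

\begin{proof}
Choose the forms $f_j$ successively by Lemmas~\ref{sieve} and~\ref{bertini}. We prescribe them to be nonzero on $S$, to form part of a basis of $I_W/I_W^2$, and to be regular parameters at auxiliary points outside $W\cup S$. For the last assertion, add to $S$ a point of each curve in the given subset.
\end{proof}

\section{Moving the zeros of a section}\label{secmove}

\subsection{The group of clusters}

The following group is modelled on the weak Euler class group of \cite{BS} and on the Chow group of Levine and Weibel \cite{LW}.

\begin{defi}
A \emph{move} replaces a cluster $Z\sqcup W$ by $Z\sqcup W'$, where $W$ and $W'$ are linearly equivalent effective Cartier divisors on an admissible curve $\Gamma\subseteq X$ disjoint from $Z$. We write $\sim$ for the equivalence relation generated by moves, and $G(X)$ for the set of classes.
\end{defi}

\begin{prop}\label{group}
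Disjoint union makes $G(X)$ a torsion abelian group, and each admissible curve $\Gamma\subseteq X$ gives a homomorphism $\pic(\Gamma)\to G(X)$. The classes of closed points generate $G(X)$, and the cycle class is a surjective homomorphism $G(X)\to\CH_0(X)$.
\end{prop}

\begin{proof}
By Corollary~\ref{curves}, one move takes a cluster $W$ away from any given closed subset of dimension at most $1$. The curve used can avoid any given finite set disjoint from $W$.

Suppose that $Z\sim Z'$ and that $W$ is disjoint from both. Along a curve avoiding $Z\cup Z'$, move $W$ to a cluster $W'$ avoiding all the curves and clusters in a chain of moves from $Z$ to $Z'$. Then
$$Z\sqcup W\sim Z\sqcup W'\sim Z'\sqcup W'\sim Z'\sqcup W.$$
Therefore disjoint union is well defined on classes.

On the affine curve $\Gamma$, every divisor class has an effective representative avoiding any given finite set. This gives the homomorphism $\pic(\Gamma)\to G(X)$. Every cluster lies in the image of one of these finite groups, so $G(X)$ is a torsion group. Choosing representatives supported at regular points of $\Gamma$ shows that closed points generate. Finally, moves are rational equivalences.
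\end{proof}

\subsection{The type of a section along a curve}\label{sectype}

Fix an admissible curve $\Gamma=\spec A$ in $X$, with ideal $I$ and normal bundle $N=(I/I^2)^\vee$, and put $\Gamma^{(1)}=V(I^2)$. After replacing $\oo(1)$ by a power, we fix a trivialization of $\oo(1)$ on $\Gamma^{(1)}$, and we use it to drop twists there. Fix also a vector bundle $E$ of rank $n$ and an invertible $A$-module $L$, and put
$$L'=\det E_{|\Gamma}\otimes L^{-1}\otimes\det N^{-1}.$$

Let $x\in L$ be nonzero, with divisor $W$. Let $s$ be a section of a twist of $E$ such that $V(s)=Z\sqcup W$, where $Z$ is a cluster disjoint from $\Gamma$. Then $s_{|\Gamma}=v(x)$ for a unique embedding $v\colon L\to E_{|\Gamma}$ as a subbundle. Let $Q$ be its cokernel. The derivative of $s$ is an isomorphism from the normal bundle of $W$ in $X$ to $E_{|W}$. It carries the normal bundle of $W$ in $\Gamma$ onto $v(L)_{|W}$, and so it induces an isomorphism
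$$\varphi\colon N_{|W}\overset{\sim}{\longrightarrow}Q_{|W}.$$

\begin{defi}
We say that $s$ has \emph{type} $(x,\beta)$ if $\beta\in L'$ is a nonzero lift of $\det\varphi\in L'_{|W}$.
\end{defi}

A type is a unimodular element of $L\oplus L'$. Operations of the second kind in Lemma~\ref{trans} only change the lift $\beta$. The next lemma will give those of the first kind. In it, $Z^+$ is any infinitesimal neighbourhood of $Z$ containing $V(I_Z^2)$.

\begin{lem}\label{step}
Let $s$ have type $(x,\beta)$. Let $x_1\in L$ be nonzero and have no common zero with $x$. Let $\lambda\in A$ vanish on the divisor of $x_1^d\beta$, and assume that $x'=x+\lambda x_1$ is nonzero. Then a higher twist of $E$ has a section $s'$ of type $(x',\beta)$, with $V(s')=Z\sqcup\dv(x')$, which is a unit multiple of $s$ on $Z^+$.
\end{lem}

\begin{proof}
We may assume that $s$ is a section of $E$.

\emph{Step 1: first order data.} The map $\varphi$ lifts to a map $\Phi\colon N\to Q$ of determinant $\beta$. Indeed, each of $N$ and $Q$ is the sum of $A^{d-1}$ and an invertible module, so there is a map of determinant $\beta$. Over $W$ it differs from $\varphi$ by an element of $\SL(Q_{|W})$. As the ring of $W$ is finite, this element is a product of elementary automorphisms, and these lift.

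Extend $L$, $x$, $x_1$ and $v$ to $\Gamma^{(1)}$, and denote the extensions with a tilde. The element $s-\tilde v(\tilde x)$ of $E\otimes I/I^2$ induces a map $N\to Q$ lifting $\varphi$. Changing $\tilde v$ changes this map by an arbitrary map vanishing on $W$. So we may assume that it equals $\Phi$.

\emph{Step 2: auxiliary sections.} By Lemma~\ref{sieve}, there are sections $s_1,\ldots,s_d$ of twists of $E$ such that $s_1=\tilde v(\tilde x_1)$ on $\Gamma^{(1)}$ and such that
$$D_i=V(s\wedge s_1\wedge\cdots\wedge s_i)\qquad\text{satisfies}\qquad\fd D_i\leq i-1.$$
For $s_1$, use the test $E/\oo s$, of rank $d$, on $X\setminus(Z\cup\Gamma)$. For $s_i$ with $i\geq2$, use the quotient of $E$ by $s,s_1,\ldots,s_{i-1}$, of rank $d+1-i$, on $X\setminus D_{i-1}$.

Let $J$ be the ideal of $D_1$ and let $C=V(J:I)$. As sets, $D_1=\Gamma\cup C$ and $Z\subseteq C$. We claim that $\lambda$ vanishes on the scheme $\Gamma\cap C$. Near a point of $\Gamma$, choose a basis of $E$ whose first vector spans the image of $\tilde v$ on $\Gamma^{(1)}$. Write
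$$s=(a,y_1,\ldots,y_d),\qquad s_1=(a_1,y_1',\ldots,y_d').$$
Here $a$ and $a_1$ lift $x$ and $x_1$, the $y_j$ lie in $I$ and have normal derivative $\Phi$, and the $y_j'$ lie in $I^2$. The $d$ elements $a_1y_j-ay_j'$ of $J$ are obtained from generators of $I$ by a matrix which reduces to $x_1\Phi$ on $\Gamma$. By Cramer's rule its determinant lies in $J:I$. This determinant restricts to $x_1^d\beta$, which proves the claim.

\emph{Step 3: auxiliary forms.} Put $\Sigma_{d+1}=X$. For $i=d,\ldots,2$ in turn, Lemma~\ref{sieve} gives forms $f_i,f_i'$ of consecutive degrees, vanishing on $D_i$, such that
$$\Sigma_i=\Sigma_{i+1}\cap V(f_if_i')\qquad\text{satisfies}\qquad\fd\Sigma_i\leq i-1.$$
It also gives forms $g,h,h'$ such that $\Sigma_2\cap V(ghh')$ is finite over $\Z$, with the following restrictions. The forms $h,h'$ have consecutive degrees and equal $1$ on $\Gamma$. The form $g$ equals $\lambda$ on $\Gamma$ and vanishes on $C\cup Z^+$; this is consistent by the claim. The scheme
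$$B=\Gamma\cup C\cup Z^+\cup\big(\Sigma_2\cap V(ghh')\big)$$
is finite over $\Z$. By Lemma~\ref{units}, there are forms $w$ of arbitrarily large degree $m$ which are invertible on $B$ and equal $1$ on $\Gamma$. We set
\begin{equation}\label{newsection}
s'=w\,s+g\,h^{b_1}h'^{\,c_1}s_1+\sum_{i=2}^d f_i^{b_i}f_i'^{\,c_i}\,s_i.
\end{equation}
Consecutive degrees are coprime, so for large $m$ we can choose positive exponents making every term a section of $E(m)$. We take them so large that the terms with $i\geq2$ vanish on $\Gamma^{(1)}\cup Z^+$.

\emph{Step 4: the zeros of $s'$.} At a point outside $\Sigma_2$, let $i\geq2$ be the largest index with $f_if_i'\neq0$. The point is not in $D_i$, so $s,s_1,\ldots,s_i$ are independent there, and $s'\neq0$. On $\Sigma_2\setminus D_1$, only the first two terms of \eqref{newsection} remain. There $s$ and $s_1$ are independent, and $w\neq0$ wherever $ghh'=0$; so $s'\neq0$ again. At the points of $C$, and on the scheme $Z^+$, we have $s'=ws$ with $w$ invertible. By Nakayama's lemma, $V(s')$ equals $Z$ away from $\Gamma$.

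On $\Gamma^{(1)}$, we have
$$s'=\tilde v\big(w\tilde x+gh^{b_1}h'^{\,c_1}\tilde x_1\big)+w\big(s-\tilde v(\tilde x)\big).$$
Thus $s'_{|\Gamma}=v(x')$, and the last $d$ local coordinates of $s'$ lie in $I$ and have normal derivative $\Phi$. Since $x'\equiv x$ modulo $\beta$, the determinant $\beta$ is invertible at the zeros of $x'$. There, these coordinates generate $I$. Hence $V(s')=Z\sqcup\dv(x')$, and $s'$ has type $(x',\beta)$.
\end{proof}

\begin{prop}\label{move}
Let $Z\sqcup W\to Z\sqcup W'$ be a move, and let $s$ be a section of a vector bundle $E$ of rank $n$ with $V(s)=Z\sqcup W$. Let $M\geq1$. There are a positive multiple $m$ of $M$ and a section $s'$ of $E(m)$ with $V(s')=Z\sqcup W'$. It can be chosen to be a unit multiple of $s$ on any given infinitesimal neighbourhood of $Z$.
\end{prop}

\begin{proof}
Replace $\oo(1)$ by a power of $\oo(M)$ which is trivial on the curve $\Gamma$ of the move. Let $x,x'\in L$ define $W$ and $W'$. Let $(x,\beta)$ be a type of $s$, and choose $\beta'\neq0$ with $(x',\beta')$ unimodular. By Lemma~\ref{trans}, it is enough to treat one operation of the first kind. So we assume that $\beta'=\beta$ and $x'-x\in\mathfrak bL$, where $\mathfrak b$ is the ideal of $\dv(\beta)$.

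Choose nonzero $x_1,x_2\in L$ such that none of the pairs $(x,x_1)$, $(x_1,x_2)$, $(x_2,x')$ has a common zero. Let $\mathfrak a_i$ be the ideal of $\dv(x_i)$. Since $\mathfrak a_1^{d+1}+\mathfrak a_2^{d+1}=A$ and $\mathfrak a_iL=Ax_i$, we can write
$$x'-x=\lambda_1x_1+\lambda_2x_2,\qquad\lambda_i\in\mathfrak b\,\mathfrak a_i^d.$$
There are infinitely many choices of $\lambda_1$, so we may assume that $x''=x+\lambda_1x_1$ is nonzero. As $x''=x'-\lambda_2x_2$, it has no common zero with $x_2$. Lemma~\ref{step} now takes us from $(x,\beta)$ to $(x'',\beta)$, and then to $(x',\beta)$.
\end{proof}

\section{Comparison with the Chow group}\label{secchow}

The goal of this Section is to show that $G(X)=\CH_0(X)$. We put $Y=X\times\PP^1$, with projection $\pr\colon Y\to X$ and coordinate $t$ on $\PP^1$, and we identify $X$ with $X\times\{0\}$. With $\oo(1,1)$, the scheme $Y$ is an arithmetic variety of dimension $n+1$, so the previous Sections apply to it.

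\subsection{General forms on $X\times\PP^1$}

Let $\hh=X\times\PP^2$ be the scheme of subschemes of length $2$ in the fibres of $\pr$. For a family $J$ of forms on $Y$, let $\hh(J)\subseteq\hh$ be the closed set of those contained in $V(J)$.

\begin{defi}
A finite family of forms of positive bidegrees on $Y$ is \emph{general} if no member vanishes on a whole fibre of $\pr$, and if every nonempty subfamily $J$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $V(J)$ is good of codimension $|J|$ if $|J|\leq n$, and has finite support if $|J|=n+1$;
\item $\fd\hh(J)\leq\max(n+1-2|J|,\,0)$ if $|J|<n$, and $\hh(J)=\emptyset$ if $|J|=n$.
\end{enumerate}
\end{defi}

For such a $J$, both $V(J)$ and $\hh(J)$ are finite over $X$. In particular (b) is automatic for $|J|=1$. Since $n\geq3$, we have $\fd\hh(J)=0$ when $|J|=n-1$. When $|J|=n$, the geometric fibres of $V(J)\to X$ have length at most $1$. Then $\pr$ identifies $V(J)$ with an admissible curve in $X$.

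\begin{lem}\label{extend}
Consider finitely many general families, possibly empty. Let $C\subseteq Y$ be a closed subscheme finite over $\Z$, let $W\subseteq C\cap X$ be a closed subscheme with finite support, and let $T_0\subseteq Y$ be closed with $\fd T_0\leq1$. Let $e$ be large, and let $k$ be large in terms of $e$.

Then every section of $\oo(k,e)_{|C}$ with zero scheme $W$ extends to a form $F$ such that each family remains general after adjoining $F$, and such that $T_0\cap V(F)$ is finite over $\Z$.
\end{lem}

\begin{proof}
Below, $J$ runs through the subfamilies of the given families. Choose a finite set $\Omega$ of closed points of $X$, containing the support of $W$, such that
$$\sum_{|J|=n-1}\ \sum_\xi|k(\pr\xi)|^{-2}<\frac12,$$
where $\xi$ runs through the closed points of $\hh(J)$ which do not lie over $\Omega$.

For each $J$ with $0\leq|J|<n$ and each prime $\ell$ dividing $|\mu(K)|$, choose a regular closed point $z$ of $V(J)$ of residue characteristic $\ell$. We take the points $\pr(z)$ distinct, and outside $\Omega$, $\pr(C)$ and the images of the $\hh(J')$ with $|J'|=n-1$. This is possible because these sets have finitely many points of characteristic $\ell$.

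We enlarge $C$ to a subscheme $P$, and extend the given section to $P$, as follows.
\begin{itemize}
\item We add the first neighbourhood of each $z$, and prescribe a regular parameter of the corresponding $V(J)$.
\item For $y\in W$, we add the subscheme $\xi_y$ of length $2$ of the fibre which is supported at $y$, and prescribe a nonzero section on it. If $\xi_y\subseteq C$, the given section is already nonzero on $\xi_y$, because $\xi_y\not\subseteq W$. Otherwise $\xi_y\cap C$ is the reduced point $y$, and the derivative along $\xi_y$ can be chosen freely.
\item We add finitely many other reduced points, with nonzero values. They include a point in each fibre containing some $z$, and all the points outside $C$ which lie over $\Omega$ and at which a member of a given family vanishes.
\end{itemize}

Let $F$ be any extension of this section. It vanishes on no whole fibre meeting $P$. A subscheme $\xi\in\hh(F)$ meeting $P$ lies over $\Omega$ or over some $\pr(z)$. Moreover, if $|J|=n-1$, then $\hh(J)\cap\hh(F)$ has no point over these finitely many points of $X$. Over $\pr(z)$ this holds by the choice of $z$. Over $\Omega$, such a subscheme would be supported in $W$, hence equal to some $\xi_y$, on which $F$ is nonzero.

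We apply Lemma~\ref{sieve} on $X$, with $\GG=\pr_*\oo(0,e)$ and $\ff=\pr_*I_P(0,e)$. For large $e$, the sheaf $I_P(0,e-1)$ is generated by its direct image. Then $\ff$ surjects onto the sections over any subscheme of length at most $2$ of a fibre which is disjoint from $P$. We thus have the following tests:
\begin{itemize}
\item in rank $1$, the schemes $V(J)\setminus P$ for $1\leq|J|<n$, and the locus of $T_0\setminus P$ where $\pr$ is quasi-finite;
\item in rank $2$, for $1\leq|J|<n$, the part of $\hh(J)$ consisting of subschemes disjoint from $P$; when $|J|=n-1$ we remove the points over $\Omega$ and declare the test strict;
\item the strict test $X\setminus\pr(P)$ with $\vv=\GG$, of rank $e+1$, whose mass is less than $\frac12$ for large $e$.
\end{itemize}

For large $k$, a positive density of the extensions $F$ pass these tests. By the preceding paragraph, they vanish on no whole fibre and satisfy (b). They also satisfy $\fd(V(J)\cap V(F))\leq n-|J|-1$ for $|J|<n$; for $J=\emptyset$ this holds because $V(F)$ is finite over $X$. Over each prime, $T_0$ contains only finitely many whole fibres of $\pr$, so $T_0\cap V(F)$ is finite over $\Z$.

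By Lemma~\ref{bertini}, the schemes $V(J)\cap V(F)$ with $|J|<n$ are good outside a set of density zero. The extensions vanishing on one of the integral curves $V(J)$ with $|J|=n$ also have density zero, since there is no base point on $Y_\Q$. This gives (a).
\end{proof}

\begin{lem}\label{ci}
There is an integer $M\geq1$ with the following property. If $(F_0,\ldots,F_n)$ is a general family and the bidegree of $F_0$ lies in $M\Z^2$, then the cluster $\pr V(F_0,\ldots,F_n)$ has class zero in $G(X)$.
\end{lem}

\begin{proof}
Denote this class by $\iota(F_0,\ldots,F_n)$. Any $n$ of the forms cut out a curve $\Gamma$ which embeds in $X$ as an admissible curve. The class $\iota$ is the image under $\pic(\Gamma)\to G(X)$ of the line bundle of the remaining form.

Extend $\iota$ multilinearly to systems $(\Psi_0,\ldots,\Psi_n)$ of formal $\Z$-linear combinations, taken from pairwise disjoint subfamilies of a general family. By the previous paragraph, the value does not change when one $\Psi_i$ is replaced, within a general family, by a combination of the same bidegree.

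Given two systems with the same bidegrees, Lemma~\ref{extend} with $C=\emptyset$ provides a third one with these bidegrees, each entry being a difference of two new forms, which is general together with each of the first two. Exchanging one entry at a time shows that the three values agree. All bidegrees occur, by the same lemma. So $\iota$ comes from a multilinear map $(\Z^2)^{n+1}\to G(X)$. Its values generate a finitely generated torsion group, and we take for $M$ the exponent of this group.
\end{proof}

\subsection{Descending relations from $X\times\PP^1$}

\begin{prop}\label{inj}
The homomorphism $G(X)\to G(Y)$ induced by $X\subseteq Y$ is injective.
\end{prop}

\begin{proof}
Let $W_0\subseteq X$ be a nonempty cluster, connected to $\emptyset$ by a chain of moves in $Y$. Let $S$ be the union of the curves and clusters of this chain, and let $M$ be as in Lemma~\ref{ci}.

By Corollary~\ref{curves}, $W_0$ is a Cartier divisor on an admissible curve $\Gamma=V(f_1,\ldots,f_d)\subseteq X$ which meets $S$ in a finite set. Choose an effective Cartier divisor $W$ on $\Gamma$, disjoint from $S$, with $W_0+W$ principal. By Lemma~\ref{units}, $W_0\sqcup W$ is cut out on $\Gamma$ by a form $f_0$ of degree divisible by $M$. It suffices to prove that $W$ has class zero in $G(X)$.

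The section $(f_0,f_1,\ldots,f_d,t)$ of a split bundle of rank $n+1$ on $Y$ has zero scheme $W_0\sqcup W$. Apply Proposition~\ref{move} on $Y$ to the moves of the chain, all of which avoid $W$. We obtain forms $F_0,\ldots,F_n$ of positive bidegrees such that
\begin{equation}\label{Wci}
V(F_0,\ldots,F_n)=W,\qquad\deg F_0\in M\Z^2.
\end{equation}
Up to a unit, they agree with $f_0,\ldots,f_d,t$ to any prescribed order along $W$.

At a point of $W$ of residue characteristic $p$, the ideal $(p,f_1,\ldots,f_d,t)$ is primary to the maximal ideal. If the prescribed order is large, so is $(p,F_1,\ldots,F_n)$. A curve contained in $V(F_1,\ldots,F_n)_{\F_p}$ would meet the ample divisor $V(F_0)$, hence would pass through $W$, which is now impossible. Therefore $V(F_1,\ldots,F_n)$ is finite over $\Z$.

We replace the forms one at a time, keeping \eqref{Wci}. Suppose that $(F_0,\ldots,F_{i-1})$ is general and that $C_i=V(F_j:j\neq i)$ is finite over $\Z$; this holds for $i=0$. If $i<n$, put $T_0=V(F_j:j\neq i,i+1)$. Its intersection with the ample divisor $V(F_{i+1})$ is $C_i$, so $\fd T_0\leq1$. If $i=n$, put $T_0=\emptyset$.

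Choose $(k,e)\in M\Z^2$, with $e$ large and $k$ much larger, such that $\oo(k,e)$ has a trivialization $u$ on $C_i$. Replace $F_i$ by the extension of $uF_{i|C_i}$ given by Lemma~\ref{extend}. Then \eqref{Wci} still holds, $(F_0,\ldots,F_i)$ is general, and for $i<n$ the scheme $C_{i+1}=T_0\cap V(F_i)$ is finite over $\Z$. At the end the whole family is general, and Lemma~\ref{ci} shows that $W$ has class zero in $G(X)$.
\end{proof}

\begin{lem}\label{points}
Let $y$ be a closed point of $X\times\A^1$, let $x=\pr(y)$, and let $r=[k(y):k(x)]$. Then $[y]=r[x]$ in $G(Y)$.
\end{lem}

\begin{proof}
By Corollary~\ref{curves}, $x$ is a regular point $\mathfrak p$ of an admissible curve $\spec A\subseteq X$, with function field $F$. By Chebotarev's theorem, there is a regular prime $\mathfrak q\neq\mathfrak p$ with $|A/\mathfrak q|\geq r$ which has the same class as $\mathfrak p$ in $\pic(A)$.

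Choose a monic $f\in A[t]$ of degree $r$ which defines $y$ modulo $\mathfrak p$, splits into distinct linear factors modulo $\mathfrak q$, and is separable modulo the regular points of Definition~\ref{defadm}. By Hilbert's theorem, used as in Lemma~\ref{bertini}, we may also require that the field $F[t]/(f)$ have the same roots of unity as $F$. Then $\spec A[t]/(f)$ is an admissible curve in $Y$. On it, $y$ is linearly equivalent to a sum of $r$ points $(\mathfrak q,t-a_i)$, where we may take $a_i\in\mathfrak p$. Each of these is linearly equivalent to $x=(\mathfrak p,t)$ on the admissible curve $\spec A[t]/(t-a_i)$.
\end{proof}

\subsection{Rational equivalence}

An integral curve in $X$ is \emph{horizontal} if it is finite over $\Z$, and \emph{vertical} otherwise.

\begin{lem}\label{vertical}
The divisors of rational functions on horizontal curves generate all the zero-cycles on $X$ which are rationally equivalent to zero.
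\end{lem}

\begin{proof}
Let $V$ be a vertical curve and let $\psi\in k(V)^\times$. By Lemma~\ref{sieve} with $P=V(I_V^2)$, there are forms $f_1,\ldots,f_d$ which vanish on $V$, generate its ideal at its generic point, and satisfy $\fd(V(f_1,\ldots,f_j)\setminus V)\leq d-j$. Then $\Sigma=V(f_1,\ldots,f_{d-1})$ is a Cohen--Macaulay surface with $\fd\Sigma=1$. The curve $\Sigma\cap V(f_d)$ consists of $V$, with multiplicity one, and of horizontal components.

Having taken $\deg f_d$ large, we can choose a form $f'$ of the same degree with $\Sigma\cap V(f')$ finite over $\Z$. By the same lemma, choose forms $g_1,g_2$ of equal degree with $g_1/g_2=\psi$ on $V$, which vanish on no component of $\Sigma\cap V(f_df')$, and such that each $\Sigma\cap V(g_i)$ is finite over $\Z$.

Write $\langle f,g\rangle$ for the cycle of $\Sigma\cap V(f,g)$. By \cite[Lemma~A.2.7]{Ful}, $\langle f,g_1\rangle-\langle f,g_2\rangle$ is the sum of the divisors of $g_1/g_2$ on the components of $\Sigma\cap V(f)$, counted with multiplicity. The same holds with the two arguments exchanged. Modulo divisors of functions on horizontal curves, we get
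$$\dv_V(\psi)\equiv\langle f_d,g_1\rangle-\langle f_d,g_2\rangle\equiv\langle f',g_1\rangle-\langle f',g_2\rangle\equiv0.\qedhere$$
\end{proof}

\begin{theo}\label{chow}
The cycle class $G(X)\to\CH_0(X)$ is an isomorphism.
\end{theo}

\begin{proof}
By Proposition~\ref{group}, sending a closed point to its class gives a surjection from zero-cycles to $G(X)$ which lifts the map to $\CH_0(X)$. By Lemma~\ref{vertical}, it suffices to show that this surjection kills $\dv_V(\psi)$ for every horizontal curve $V$ and every $\psi\in k(V)^\times$.

Let $F$ be an extension of $k(V)$ of degree $r\in\{3,4\}$. The map $\spec\oo_F\to V\subseteq X$, together with ring generators of $\oo_F$, embeds $\spec\oo_F$ in some $X\times\A^N$. The image is an admissible curve in $X\times(\PP^1)^N$, so the divisor of $\psi$ on it has class zero in $G(X\times(\PP^1)^N)$. The direct image of this divisor on $X$ is $r\dv_V(\psi)$.

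Apply Lemma~\ref{points} and Proposition~\ref{inj} to each of the $N$ factors. They show that $r\dv_V(\psi)$ has class zero in $G(X)$. Since this holds for $r=3$ and for $r=4$, the result follows.
\end{proof}

\subsection{Prescribing the zeros of a section}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $H=c_1(\oo(1))$. We have $c_n(E(m))=\sum_im^iH^ic_{n-i}(E)$, and $\CH_0(X)$ is torsion by Proposition~\ref{group}. Hence there is $M_0\geq1$ such that $c_n(E(m))=c_n(E)$ whenever $M_0$ divides $m$. A cluster which is the zero scheme of a section of $E(m)$ has class $c_n(E(m))$. So (ii) implies (i).

Assume (i), and let $m_0$ be a large multiple of $MM_0$. By Lemma~\ref{sieve}, a positive density of the sections $s$ of $E(m_0)$ satisfy $\fd V(s)=0$. Since $E(m_0)$ is globally generated and $n>\dim X_\Q$, those with a zero on $X_\Q$ lie in a proper Zariski closed subset. We can therefore choose $s$ such that $V(s)$ is a cluster. Its class is $c_n(E)=[Z]$. By Theorem~\ref{chow}, a chain of moves leads from $V(s)$ to $Z$. Applying Proposition~\ref{move} to each of them gives (ii).
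\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
A line subbundle $L^{-1}\subseteq E$ is a nowhere vanishing section of $E\otimes L$. So the first assertion is the case $Z=\emptyset$ of Theorem~\ref{main}.

In the second, the condition is clearly necessary. If $[Z]=kH^n$, we may take $k\geq1$ because $H^n$ is torsion, and we apply the theorem to $E=\oo(k)\oplus\oo(1)^{n-1}$.

For the third, only the bundles $E$ of rank greater than $n$ remain. Prescribe nonzero values on a finite set $P$ of closed points, so large that the strict test $E$ on $X\setminus P$ has mass less than $1$. Lemma~\ref{sieve} then gives a nowhere vanishing section of a twist of $E$.
\end{proof}

\begin{ex}
Let $d\geq2$. Every vector bundle of rank greater than $d$ on $\PP^d_\Z$ has a line subbundle. For even $d$ the bound is sharp: the twist $T(k)$ of the tangent bundle of $\PP^d_\Q$ has top Chern number $1+(k+1)+\cdots+(k+1)^d$, which is never zero.
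\end{ex}

\begin{ex}
Let $X=\PP^d_{\oo_K}$ with $d\geq2$. The direct image identifies $\CH_0(X)$ with the class group of $K$, and $H^{d+1}=0$. Hence a closed point of degree $r$ over a prime $\mathfrak p$ is cut out by $d+1$ homogeneous polynomials if and only if $\mathfrak p^r$ is principal.
\end{ex}

\begin{ex}
By the class field theory of Kato and Saito \cite{KS}, $\CH_0(X)$ is isomorphic to a quotient of $\pi_1^{\mathrm{ab}}(X)$. Suppose that $X_\Q$ is geometrically simply connected and has a rational point. A connected \'etale cover of $X$ then comes from a number field, and restricting it to a section shows that this field is unramified, hence equal to $\Q$. So $\CH_0(X)=0$. The third assertion of Corollary~\ref{maincor} thus applies to every regular projective model of a smooth hypersurface over $\Q$ of dimension at least $2$ with a rational point.
\end{ex}

\end{sloppypar}

\end{document}
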